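\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{thm-restate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\braket}[2]{\langle#1, #2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A one-step bound on approximation rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Approximation rank is a standard lower bound technique in bounded-error
communication complexity. Lee and Shraibman proved that, up to logarithmic
factors, it is polynomially related to its semidefinite relaxation
$\gamma_2^\alpha$. Their argument lowers the rank with the
Johnson--Lindenstrauss lemma and then restores the lost accuracy with tensor
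powers.

We give a proof that uses neither tool. We write down a bounded random matrix
of rank one and show that a rescaled average of independent copies of it is
already the required approximation. The analysis consists of a trigonometric
identity, a tangent line, and Hoeffding's inequality. It yields the full
theorem, with one logarithmic factor in place of three.
\end{abstract}

\section{Introduction}
The usual way to show that a convex relaxation is faithful is to round its
solutions at random. Rounding creates a small error, and when the constraints
have no slack even a small error violates them. One can repair the result
afterwards. It is simpler, when possible, to use a biased rounding whose mean
lies strictly inside the feasible region.

We carry this out for approximation rank. Say that a real matrix $B$ is an
{\em $\alpha$-approximation} to a sign matrix $A$ if
$1 \le A[i,j]B[i,j] \le \alpha$ for all $i,j$. The least rank of such a matrix
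is written $\rk_\alpha(A)$. Up to a constant factor, its logarithm bounds
private-coin randomized communication from below, by work of Krause
\cite{Kra96}, and likewise quantum communication without entanglement, by work
of Buhrman and de Wolf \cite{BW01}. Minimizing the factorization norm $\gamma_2$
instead of the rank gives a semidefinite program, whose value is written
$\gamma_2^\alpha(A)$ \cite{LMSS07,LS07}. Lee and Shraibman \cite{LS09} showed
that the two quantities are close. We prove their theorem in the following form.

\begin{restatable}{theorem}{mainthm}\label{main}
Let $A$ be an $m$-by-$n$ sign matrix, let $1<\alpha<\infty$, and put
$\gamma=\gamma_2^\alpha(A)$. Then
\[
\frac{\gamma^2}{\alpha^2} \le \rk_\alpha(A)
\le 2^{15}\Big(\frac{\alpha+1}{\alpha-1}\Big)^2 \gamma^6 \ln(4mn)
\le \frac{2^{16}\alpha^6}{(\alpha-1)^6}\,\gamma^6 \ln^3(8mn).
\]
\end{restatable}

The two outer bounds are Theorem~1 of \cite{LS09}. For the application to
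communication, let $Q^*_\epsilon(A)$ be the $\epsilon$-error quantum
communication complexity of $A$ with entanglement, and let
$\alpha=1/(1-2\epsilon)$. Linial and Shraibman \cite{LS07} proved that
$Q_\epsilon^*(A)\ge\log\gamma_2^\alpha(A)-\log\alpha-2$. Taking logarithms in
Theorem~\ref{main}, as in \cite{LS09}, therefore gives the following.

\begin{corollary}
Fix $0<\epsilon<1/2$ and put $\alpha=1/(1-2\epsilon)$. Every $m$-by-$n$ sign
matrix $A$ satisfies
\[
Q^*_\epsilon(A) \ge \frac16\log\rk_\alpha(A)-\frac16\log\log(4mn)-O_\epsilon(1).
\]
\end{corollary}

The difficulty in Theorem~\ref{main} is that the same $\alpha$ appears on both
sides. Lee and Shraibman first project an optimal factorization by the
Johnson--Lindenstrauss lemma, following Ben-David, Eiron, and Simon
\cite{BES02}. This gives only a $(2\alpha-1)$-approximation. They then apply to
every entry a cubic polynomial tuned to $\alpha$, and control the new rank
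through tensor powers. Other treatments of the projection step appear in
\cite{SS05,JKN10,ALSV13,Bud23}; each rests on a tail bound for a random
quadratic form. One can also replace that step by Grothendieck's inequality
followed by sampling. All of these perturb the entries, so the second step is
still needed.

The idea here is to let the bias of the rounding do the work of the second step.
A random projection estimates the inner product $t$ of unit vectors $x,y$ by
averaging $\braket{g}{x}\braket{g}{y}$ over Gaussian vectors $g$. Take the sine
of each factor. The product is now bounded, and its mean is proportional to
$\sinh t$. A second frequency on one side changes the mean to
$7\sinh t-\sinh 2t$, which is odd, and is increasing and strictly concave on
$[0,1]$. Such a function shrinks the ratio between large and small entries, and
this leaves room for the sampling error. Thus we need no tail bound for quadratic
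forms, no tensor powers, and no correction after sampling. The same rounding
serves every $\alpha$.

Several ingredients have earlier sources. Sines and cosines of Gaussian
projections, analyzed by Hoeffding's inequality, are the random Fourier features
of Rahimi and Recht \cite{RR07}. Uniform approximation by averaging bounded
random terms is a standard device, used for Boolean functions in \cite{BS92} and
for matrices in \cite{JKN10}. Budzinskiy \cite{Bud24} proves rank bounds of the
same kind as Lemma~\ref{sampling} for functions of inner products and for
shift-invariant kernels. Improving an approximation by an entrywise odd function
is the idea behind error reduction in \cite{Alo03,KS07,LS09}, and treating the
two sides differently to obtain coefficients of both signs appears in Krivine's
work \cite{Kri79}. What we add is a choice of features for which sampling alone
proves the theorem.

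\section{Preliminaries}
We quote two facts from probability. The first is the characteristic function of
the normal distribution: if $g$ is a standard Gaussian vector in $\R^d$ and
$z\in\R^d$, then
\begin{equation}\label{char}
\E\cos\braket{g}{z}=e^{-\|z\|^2/2}.
\end{equation}
The second is Hoeffding's inequality.

\begin{lemma}[\cite{Hoe63}]\label{hoeffding}
Let $S$ be the average of $k$ independent random variables with values in
$[-L,L]$. For every $\eta>0$,
\[
\Pr\big[\,|S-\E S|\ge\eta\,\big]\le 2\exp\big(-k\eta^2/(2L^2)\big).
\]
\end{lemma}

\subsection{Matrix notation}
All matrices are real. We write $\|x\|$ for the Euclidean norm of a vector and
$\|B\|_\infty$ for the largest absolute value of an entry of $B$.

\begin{definition}[\cite{LMSS07,LS07}]
For a matrix $B$, let
\[
\gamma_2(B)=\min\Big\{\max_i\|x_i\|\cdot\max_j\|y_j\| \;:\;
B[i,j]=\braket{x_i}{y_j}\text{ for all }i,j\Big\},
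\]
where the vectors lie in a Euclidean space of any dimension. For a sign matrix
$A$, let $\gamma_2^\alpha(A)$ and $\rk_\alpha(A)$ be the minima of $\gamma_2(B)$
and of $\rk(B)$ over all $\alpha$-approximations $B$ to $A$.
\end{definition}

The lower bound in Theorem~\ref{main} comes from a classical inequality, usually
derived from John's theorem or, as in \cite{LS09}, from a dual formula for
$\gamma_2$. To avoid quoting either, we include the determinant argument of
Kiefer and Wolfowitz \cite{KW60}.

\begin{proposition}\label{lower}
Every matrix $B$ of rank $r\ge1$ satisfies
$\gamma_2(B)\le\sqrt r\,\|B\|_\infty$.
\end{proposition}

\begin{proof}
Write $B[i,j]=\braket{x_i}{y_j}$ with $x_i,y_j\in\R^r$. Choose a probability
vector $p$ maximizing the determinant of $M(p)=\sum_i p_ix_ix_i^T$. The maximum
is positive because the $x_i$ span $\R^r$. Replacing $x_i$ by $M(p)^{-1/2}x_i$
and $y_j$ by $M(p)^{1/2}y_j$ preserves $B$ and the maximality of $p$, so we may
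assume $M(p)=I$. Then
\[
\|y_j\|^2=\sum_i p_i\braket{x_i}{y_j}^2\le\|B\|_\infty^2 .
\]
For $s>0$, comparing $p$ with $(p+se_i)/(1+s)$ gives
\[
1+s\|x_i\|^2=\det(I+sx_ix_i^T)\le(1+s)^r .
\]
Subtract $1$, divide by $s$, and let $s\to0$ to get $\|x_i\|^2\le r$.
\end{proof}

\section{Main Result}
Throughout this section $f$ denotes the odd function
\[
f(t)=7\sinh t-\sinh 2t .
\]
The coefficient $7$ is large enough to make $f$ increasing on $[0,1]$ and small
enough to make it concave there. We first describe the rounding, whose mean is
given by $f$, and then measure the room that $f$ creates.

\subsection{Rank-one sampling}

\begin{lemma}\label{sampling}
Let $x_1,\dots,x_m,y_1,\dots,y_n\in\R^d$ be unit vectors and let $\eta>0$. There
is a matrix $C$ of rank at most $k=\lceil 2^{11}\eta^{-2}\ln(4mn)\rceil$ such
that $|C[i,j]-f(\braket{x_i}{y_j})|\le\eta$ for all $i,j$.
\end{lemma}

\begin{proof}
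Let $g$ be a standard Gaussian vector. By \eqref{char} and the identity
$2\sin a\sin b=\cos(a-b)-\cos(a+b)$, all $x,y\in\R^d$ satisfy
\[
\E\big[\sin\braket{g}{x}\,\sin\braket{g}{y}\big]
=e^{-(\|x\|^2+\|y\|^2)/2}\,\sinh\braket{x}{y}.
\]
Hence the random matrix
\[
Z[i,j]=\sin\braket{g}{x_i}\cdot
\Big(7e\,\sin\braket{g}{y_j}-e^{5/2}\sin\braket{g}{2y_j}\Big)
\]
has $\E Z[i,j]=f(\braket{x_i}{y_j})$. Its rank is at most one, and
$\|Z\|_\infty\le 7e+e^{5/2}<32$. Let $C$ be the average of $k$ independent
copies of $Z$. By Lemma~\ref{hoeffding}, the probability that some entry of $C$
misses its mean by more than $\eta$ is at most
$2mn\exp(-k\eta^2/2^{11})\le1/2$.
\end{proof}

\subsection{Room from concavity}

\begin{proposition}\label{room}
If $0<\delta\le t\le\min(1,\alpha\delta)$, then
\[
\delta^3/3\le f(\delta)\le f(t)\le\alpha f(\delta)-(\alpha-1)\,\delta^3/3 .
\]
\end{proposition}

\begin{proof}
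For $0\le s\le1$ we have $1\le\cosh s<2$ and $\sinh s\ge s$, so
\begin{align*}
f'(s)&=(2-\cosh s)(1+4\cosh s)>0,\\
f''(s)&=(7-8\cosh s)\sinh s\le-s .
\end{align*}
It follows that
\[
f(\delta)-\delta f'(\delta)=-\int_0^\delta sf''(s)\,ds\ge\delta^3/3 .
\]
Together with $f'>0$, this gives the first two inequalities. For the third, the
concave function $f$ lies below its tangent at $\delta$, so
\[
f(t)\le f(\delta)+(\alpha-1)\,\delta f'(\delta)
\le f(\delta)+(\alpha-1)\big(f(\delta)-\delta^3/3\big). \qedhere
\]
\end{proof}

\subsection{Putting the pieces together}
\mainthm*

\begin{proof}
The first inequality is Proposition~\ref{lower}, applied to an
$\alpha$-approximation of least rank. The last holds because
$\alpha+1\le2\alpha$, $\alpha/(\alpha-1)\ge1$, and $\ln^2(8mn)\ge4$.

For the middle inequality, note that $\gamma\ge1$ by Cauchy--Schwarz, and set
\[
\delta=\frac1\gamma,\qquad
\eta=\frac{\alpha-1}{\alpha+1}\cdot\frac{\delta^3}{3}.
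\]
Rescaling an optimal factorization gives vectors $x_i,y_j$ of norm at most one
with $\delta\le A[i,j]\braket{x_i}{y_j}\le\alpha\delta$. We make them unit
vectors without changing these inner products, using one new coordinate for the
$x_i$ and another for the $y_j$. Since $f$ is odd, Proposition~\ref{room} with
$t=A[i,j]\braket{x_i}{y_j}$ gives
\[
\eta<f(\delta)\le A[i,j]\,f(\braket{x_i}{y_j})
\le\alpha f(\delta)-(\alpha+1)\eta .
\]
The matrix $C$ of Lemma~\ref{sampling} therefore satisfies
\[
0<f(\delta)-\eta\le A[i,j]\,C[i,j]\le\alpha\big(f(\delta)-\eta\big).
\]
So $C/(f(\delta)-\eta)$ is an $\alpha$-approximation to $A$, of rank at most
\[
\Big\lceil 9\cdot2^{11}\Big(\frac{\alpha+1}{\alpha-1}\Big)^2\gamma^6\ln(4mn)\Big\rceil
\le 2^{15}\Big(\frac{\alpha+1}{\alpha-1}\Big)^2\gamma^6\ln(4mn). \qedhere
\]
\end{proof}

\section{Discussion and open problems}
Like the proof in \cite{LS09}, this one is algorithmic: given the vectors of the
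semidefinite program, one round of sampling succeeds with probability at least
$1/2$. The remaining logarithm cannot be removed. The $n$-by-$n$ sign matrix of
the equality function has $\gamma_2\le3$, while for fixed $\alpha$ its
approximation rank is $\Omega(\log n)$ \cite{Alo09}. The saving of two
logarithms is a by-product and is not special to our method. It can also be had
from the tools of \cite{LS09} by reducing the error before projecting.

The exponent $6$ has a direct explanation here. Concavity provides room of order
$\delta^3=\gamma^{-3}$, and the number of samples is the inverse square of the
room, times a logarithm. No other fixed smooth odd function provides more, since
the linear terms cancel in $\alpha f(\delta)-f(\alpha\delta)$ and leave
$O_\alpha(\delta^3)$. We do not know whether the exponent in
Theorem~\ref{main} can be lowered while keeping the same $\alpha$ on both sides.

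\end{document}
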